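\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\io}{\int_\Omega}
\newcommand{\Tm}{T_{\max}}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}

\begin{document}

\title[The original Keller--Segel model]{Homogenization versus collapse in the original four-component Keller--Segel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35K51, 35B40, 35B44; Secondary: 35K57, 92C17.}
\keywords{Full Keller--Segel model, enzyme kinetics, critical mass, boundedness, long time behavior.}

\begin{abstract}
We determine the long time behavior of the four-component chemotaxis system proposed by Keller and Segel in 1970,
\begin{equation}\tag{$\ast$}
\left\{\begin{array}{l}
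u_t=\Delta u-\chi\nabla\cdot(u\nabla v),\\[0.1cm]
v_t=d_1\Delta v-k_1vp+k_{-1}w+\alpha u,\\[0.1cm]
p_t=d_2\Delta p-k_1vp+(k_{-1}+k_2)w+\gamma u,\\[0.1cm]
w_t=d_3\Delta w+k_1vp-(k_{-1}+k_2)w,
\end{array}\right.
\end{equation}
in a smooth bounded planar domain, with no-flux boundary conditions and arbitrary positive coefficients. The cells $u$ secrete a signal $v$ and an enzyme $p$, which destroys the signal through a complex $w$.

With $m_c=\frac{4\pi d_1}{\chi\alpha}$, we prove a dichotomy for initial data of any size. Either a mass of at least $m_c$ collapses, in finite or infinite time, to densities exceeding every multiple of $1+t$; or the solution is global and all four components become spatially homogeneous at an exponential rate. In the second case we find their asymptotic profiles. In particular, every solution of mass less than $m_c$ homogenizes, and no bounded pattern of any mass persists. Both conclusions fail for the usual two-component reduction of $(\ast)$. For radial solutions in a disk the same results hold with $m_c=\frac{8\pi d_1}{\chi\alpha}$, and we show that this value is sharp.
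\end{abstract}

\maketitle

\section{Introduction and main results}

Chemotaxis is the movement of cells along the gradient of a chemical signal. Much of its mathematical theory concerns the minimal Keller--Segel system
\begin{equation}\label{min}
\left\{\begin{array}{ll}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v),& x\in\Omega,\ t>0,\\[0.1cm]
v_t=d_1\Delta v-bv+\alpha u,& x\in\Omega,\ t>0,
\end{array}\right.
\end{equation}
for a cell density $u$ and a signal concentration $v$, under Neumann boundary conditions; see the surveys \cite{BBTW,Ho}. In a smooth bounded domain $\Omega\subset\mathbb R^2$, its dynamics depend on the mass $m=\io u$. Solutions are global and bounded if $m<\frac{4\pi d_1}{\chi\alpha}$, and for radial solutions in a disk it suffices that $m<\frac{8\pi d_1}{\chi\alpha}$ \cite{GZ,NSY}. Beyond these values there are unbounded solutions \cite{HV,HW}. Bounded solutions converge to steady states \cite{FLP}, which need not be constant. Indeed, the constant state is unstable when $\chi\alpha m>|\Omega|(d_1\lambda_1+b)$, where $\lambda_1$ is the first positive Neumann eigenvalue of $-\Delta$, and in thin domains this happens far below the critical mass. Thus \eqref{min} supports permanent bounded aggregates.

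The system that Keller and Segel derived in \cite{KS} has four equations. Slime mold amoebae secrete the attractant acrasin together with an enzyme, acrasinase. The two bind reversibly to a complex, which decomposes into the free enzyme and an inactive product. With constant sensitivity and constant secretion rates, and with the cell diffusivity scaled to one, the model is
\begin{equation}\label{KS}
\left\{\begin{array}{ll}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v),& x\in\Omega,\ t>0,\\[0.1cm]
v_t=d_1\Delta v-k_1vp+k_{-1}w+\alpha u,& x\in\Omega,\ t>0,\\[0.1cm]
p_t=d_2\Delta p-k_1vp+(k_{-1}+k_2)w+\gamma u,& x\in\Omega,\ t>0,\\[0.1cm]
w_t=d_3\Delta w+k_1vp-(k_{-1}+k_2)w,& x\in\Omega,\ t>0,\\[0.1cm]
\partial_\nu u=\partial_\nu v=\partial_\nu p=\partial_\nu w=0,& x\in\partial\Omega,\ t>0,\\[0.1cm]
(u,v,p,w)(x,0)=(u_0,v_0,p_0,w_0)(x),& x\in\Omega.
\end{array}\right.
\end{equation}
Here $p$ and $w$ are the concentrations of enzyme and complex, and all coefficients are positive. Keller and Segel passed to two equations by assuming that the complex is in chemical equilibrium and that the total enzyme concentration is constant. Taking the resulting degradation term to be linear gives \eqref{min}, cf.\ \cite{Na,Ho}.

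Much less is known about \eqref{KS} itself. Horstmann, Meinlschmidt and Rehberg \cite{HMR} proved local well-posedness, for general coefficient functions and nonsmooth domains. Enzyme reaction-diffusion systems without cells or sources are known to equilibrate \cite{El,BET}. To our knowledge, the long time behavior of \eqref{KS} has remained open. It cannot be read off from that of \eqref{min}, because the total amount of enzyme $\io(p+w)$ grows linearly in time. So \eqref{KS} has no steady state with $m>0$, and one of the assumptions of the reduction fails over long times. Moreover, no Lyapunov functional is known for \eqref{KS}, and the three chemical diffusivities are in general different.

We answer this question for all positive coefficients and all initial data satisfying
\begin{equation}\label{data}
u_0,v_0,p_0,w_0\in W^{1,\infty}(\Omega),\qquad u_0,v_0,p_0,w_0\ge0,\qquad m:=\io u_0>0.
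\end{equation}
By the \emph{radial case} we mean that $\Omega$ is a disk and the data are radially symmetric. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $\bar f=\frac1{|\Omega|}\io f$, and we set
\begin{equation}\label{mc}
m_c=\frac{8\pi d_1}{\chi\alpha}\ \text{ in the radial case},\qquad m_c=\frac{4\pi d_1}{\chi\alpha}\ \text{ otherwise}.
\end{equation}

\begin{theorem}[\textbf{Homogenization versus collapse in \eqref{KS}}]\label{main}
Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain, let the data satisfy \eqref{data}, and let $(u,v,p,w)$ be the classical solution of \eqref{KS}, with maximal existence time $\Tm$.
\begin{itemize}
\item[(A1)] [\textbf{Dichotomy for arbitrary mass}] Exactly one of the following holds.

\noindent{\rm (C)} The solution collapses, in the sense that
\begin{equation}\label{collapse}
\limsup_{t\nearrow\Tm}\int_{\{u(\cdot,t)>K(1+t)\}}u(\cdot,t)\ge m_c\qquad\text{for every }K>0.
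\end{equation}

\noindent{\rm (H)} The solution homogenizes: $\Tm=\infty$, and there are $C,\lambda>0$ such that, for all $t\ge0$,
\begin{equation}\label{homog}
\|u-\bar u_0\|_\infty+\|v-\bar v\|_\infty+\|p-\bar p\|_\infty+\|w-\bar w\|_\infty\le Ce^{-\lambda t}.
\end{equation}

\item[(A2)] [\textbf{Homogenization for subcritical mass}] If $m<m_c$, then {\rm (H)} holds. For arbitrary $m$, {\rm (H)} holds whenever $\sup_{t<\Tm}\|u(t)\|_\infty/(1+t)<\infty$.

\item[(A3)] [\textbf{Sharpness in the radial case}] Let $\Omega$ be a disk, $m>\frac{8\pi d_1}{\chi\alpha}$, and let $p_0,w_0$ be radial. Then there are radial $u_0,v_0$ satisfying \eqref{data} for which $\Tm\le1$, so that {\rm (C)} holds.

\item[(A4)] [\textbf{Asymptotic profiles}] In case {\rm (H)}, uniformly in $\Omega$ as $t\to\infty$,
\begin{equation}\label{profile}
\begin{split}
&v=\frac{\alpha(k_{-1}+k_2)}{\gamma k_1k_2}\,\frac1t+O(t^{-2}),\qquad w=\frac{\alpha\bar u_0}{k_2}+O(t^{-1}),\\
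&p=\gamma\bar u_0t+\bar p_0+\bar w_0-\frac{\alpha\bar u_0}{k_2}+O(t^{-1}).
\end{split}
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}[Comparison with the minimal model, and scope]\
\begin{itemize}
\item[(R1)] The threshold $m_c$ does not depend on the enzyme kinetics and agrees with that of \eqref{min}. The dynamics below it are different: however small $\gamma>0$ is, every aggregate eventually dissolves.
\item[(R2)] For any mass, a global solution whose cell density does not converge to a constant satisfies $\limsup_{t\to\infty}\|u(t)\|_\infty/t=\infty$. So \eqref{KS} has no persistent bounded cell patterns, stationary or oscillatory.
\item[(R3)] We do not decide the case $m=m_c$, or whether {\rm (C)} can occur with $\Tm=\infty$. Sharpness of $m_c$ is proved only in the radial case, by adapting a known method. The main assertions are (A1), (A2) and (A4).
\end{itemize}
\end{remark}

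We now describe the plan of the paper and the earlier ideas that it uses.

In Section 2 we estimate the chemical components, knowing only the mass of $u$. We show that signal and enzyme cannot avoid each other, and deduce that $p\ge ct$ pointwise and $\io v\le C/t$ for large $t$. The starting point is the positivity of the Neumann heat kernel. In \cite{HPW,JX}, this positivity gives a lower bound for an enzyme and hence the decay of its substrate. In \eqref{KS} the free enzyme is itself bound by its substrate, so the lower bound needs a further argument.

In Section 3 we prove boundedness in the absence of collapse. The signal equation is written as that of \eqref{min}, with a decay rate $\beta(t)$ of order $1+t$ and a bounded remainder. As in other perturbations of \eqref{min} \cite{Bl,JX}, there is an energy inequality with an error term, and the energy is bounded below by the Trudinger--Moser argument of \cite{NSY}. Our bound for the error is not integrable in time. We compensate with Lemma \ref{key}, which bounds the entropy by the logarithm of the dissipation, uniformly in $\beta$. Its proof extends to approximate steady states the isoperimetric argument of W.~Ding for the Liouville equation \cite[Lemma 1.1]{CL}. Level set arguments for exact Keller--Segel steady states appear in \cite{WWY}, and bounds of localized entropy by dissipation for radial solutions in the plane appear in \cite{Hos}.

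In Section 4 we prove (A3) by Winkler's method of comparing energy with dissipation \cite{Wi13}. As in the treatment of \eqref{min} by Mao, Liu and Li \cite{MLL}, the negative energy is controlled by the excess of the local mass over $8\pi$.

In Section 5 we show that the growing enzyme concentration makes the feedback on the signal negligible, and we complete the proof of Theorem \ref{main}.

\section{Preliminaries and a priori estimates for the chemicals}

Replacing $(u,v,p,w)$ by $(\frac{\chi\alpha}{d_1}u,\chi v,\chi p,\chi w)$ changes $(\chi,\alpha,\gamma,k_1)$ into $(1,d_1,\frac{\gamma d_1}\alpha,\frac{k_1}\chi)$ and preserves the statement of Theorem \ref{main}. We therefore assume from now on that
\[
\chi=1,\qquad \alpha=d_1,\qquad\text{so that}\quad m_c=4\pi\quad(m_c=8\pi\text{ in the radial case}),
\]
and we abbreviate $k=k_{-1}+k_2$.

\begin{lemma}\label{local}
Under \eqref{data}, problem \eqref{KS} has a unique maximal classical solution. It is continuous on $\overline\Omega\times[0,\Tm)$, smooth for $t>0$, and $v\in C([0,\Tm);W^{1,4}(\Omega))$. Moreover, $u>0$ and $v,p,w\ge0$ in $\overline\Omega\times(0,\Tm)$, and radial symmetry is preserved. If $\Tm<\infty$, then $\|u\|_\infty+\|v\|_{W^{1,4}}+\|p\|_\infty+\|w\|_\infty$ is unbounded on $(0,\Tm)$.
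\end{lemma}

\begin{proof}
The reaction terms are smooth and quasi-positive. So the standard contraction argument, cf.\ \cite[Lemma 3.1]{BBTW}, applies in $C(\overline\Omega)\times W^{1,4}(\Omega)\times C(\overline\Omega)^2$. The other assertions follow from parabolic regularity, the maximum principle and uniqueness. See \cite{HMR} for a more general local theory.
\end{proof}

We use the following properties of the Neumann heat semigroup, cf.\ \cite[Lemma 1.3]{Wi10}. For $d\in\{1,d_1,d_2,d_3\}$, $1\le r\le q\le\infty$ and $\sigma=\frac1r-\frac1q$,
\begin{equation}\label{semi}
\begin{split}
\|e^{td\Delta}(f-\bar f)\|_q&\le C(1+t^{-\sigma})e^{-d\lambda_1t}\|f\|_r,\\
\|\nabla e^{td\Delta}f\|_q&\le C(1+t^{-\frac12-\sigma})e^{-d\lambda_1t}\|f\|_r.
\end{split}
\end{equation}
For $1<r<\infty$, the second bound also holds for $e^{td\Delta}\nabla\cdot f$. If $\sigma<1$, the first bound gives
\begin{equation}\label{res}
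\int_0^\infty e^{-bt}\|e^{td\Delta}\|_{L^r\to L^q}\,dt\le Cb^{\sigma-1}\qquad\text{for all }b\ge1.
\end{equation}
Finally, since the heat kernel is positive on $\overline\Omega\times\overline\Omega$, there is $\kappa>0$ such that
\begin{equation}\label{pos}
e^{td\Delta}f\ge\kappa\io f\qquad\text{for all }f\ge0,\ t\ge1.
\end{equation}

In Lemmas \ref{L1}--\ref{chem} and \ref{energy}, the positive constants $c,C,t_*$ depend only on $\Omega$, the coefficients, $m$, and an upper bound for $\|v_0\|_4+\|p_0\|_4+\|w_0\|_4$. In particular they are independent of $\Tm$, and they depend on $u_0$ only through $m$.

Let $V,P,W$ be the integrals of $v,p,w$ over $\Omega$, and let $R=k_1\io vp$. Integrating \eqref{KS} gives $\io u=m$ and
\begin{equation}\label{masses}
(V+W)'=\alpha m-k_2W,\qquad (P+W)'=\gamma m,\qquad W'=R-kW.
\end{equation}

\begin{lemma}\label{L1}
We have $V+W+\|v\|_4\le C$ on $[0,\Tm)$, and $\int_s^{s+2}R\le C$ whenever $0\le s<\Tm-2$.
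\end{lemma}

\begin{proof}
Fix such an $s$, and put $\mathcal R=\int_s^{s+2}R$ and $\ell=\min\{V(s),P(s)\}$. We drop the nonnegative sources in the equations for $v$ and $p$ and use \eqref{pos}. For $t\in[s+1,s+2]$ this gives
\begin{equation}\label{vplow}
v(t)\ge\kappa V(s)-r_1(t),\qquad p(t)\ge\kappa P(s)-r_2(t),
\end{equation}
where $r_i(t)=k_1\int_s^te^{(t-t')d_i\Delta}(vp)(t')\,dt'\ge0$ and $\|r_i(t)\|_1\le\mathcal R$.

Suppose that $\mathcal R<\kappa\ell|\Omega|/8$. Then each set $\{r_i(t)>\kappa\ell/2\}$ has measure at most $|\Omega|/4$. Hence, for every $t\in[s+1,s+2]$, we have $vp\ge\kappa^2\ell^2/4$ on at least half of $\Omega$, and so $\mathcal R\ge k_1\kappa^2\ell^2|\Omega|/8$. In either case, for some $c\in(0,1)$,
\[
\mathcal R\ge c\min\{\ell,\ell^2\}\ge c(\ell-1).
\]

Now let $S=V+W$ and $s+3<\Tm$. By \eqref{masses}, $W(s)+\ell\ge\min\{S(s),\gamma ms\}$, and for $t\in[s+2,s+3]$,
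\[
W(t)\ge e^{-3k}\big(W(s)+\mathcal R\big)\ge c_1\big(\min\{S(s),\gamma ms\}-1\big),\qquad c_1=ce^{-3k}.
\]
Therefore
\[
S(s+3)\le S(s)+3\alpha m-k_2c_1\big(\min\{S(s),\gamma ms\}-1\big).
\]
With $S_*=1+\frac{3\alpha m}{k_2c_1}$, it follows that $S(s+3)\le\max\{S(s),S_*+3\alpha m\}$ as soon as $\gamma ms\ge S_*$. Since $S'\le\alpha m$, the function $S$ is bounded.

The bound for $\mathcal R$ now follows from $R=W'+kW$. Finally, $v_t-d_1\Delta v+v\le\alpha u+k_{-1}w+v$, and the right-hand side is bounded in $L^1$. So \eqref{res} bounds $\|v\|_4$.
\end{proof}

By \eqref{vplow}, the free enzyme is large outside a small set. We next make this pointwise.

\begin{lemma}\label{plow}
There are $c,t_*>0$ such that
\begin{equation}\label{pct}
p(x,t)\ge ct\qquad\text{for all }x\in\Omega,\ t_*\le t<\Tm.
\end{equation}
\end{lemma}

\begin{proof}
Let $a=\kappa P(t-2)$. By \eqref{masses} and Lemma \ref{L1}, $a\ge\kappa\gamma mt-C$, which is positive for large $t$. Let $\theta\in(0,1)$. By \eqref{vplow} with $s=t-2$, we have $p(t-\theta)\ge a-r_2(t-\theta)$, with $\|r_2(t-\theta)\|_1\le C$. Let $\zeta\ge0$ solve the Neumann problem
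\[
\zeta_t=d_2\Delta\zeta+k_1v\quad\text{on }(t-\theta,t),\qquad\zeta(t-\theta)=r_2(t-\theta)/a.
\]
Then
\[
(\partial_t-d_2\Delta+k_1v)\big(a(1-\zeta)\big)=-ak_1v\zeta\le0\le(\partial_t-d_2\Delta+k_1v)p,
\]
so $p(t)\ge a(1-\zeta(t))$ by comparison. From \eqref{semi} and the bound for $\|v\|_4$,
\[
\|\zeta(t)\|_\infty\le\frac C{\theta a}+C\theta^{3/4}.
\]
Fix $\theta$ so that the last term is at most $\frac14$. Then $p(t)\ge a/2$ for all large $t$.
\end{proof}

\begin{lemma}\label{chem}
For all $t\in(0,\Tm)$,
\begin{equation}\label{chemb}
(1+t)\io v+\io vp+\|w\|_4+\|p-\bar p\|_4+|\bar p-\gamma\bar u_0t|+|\bar p'|\le C.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{pct}, $V'+k_1ctV\le\alpha m+k_{-1}W\le C$ for $t\ge t_*$. Together with Lemma \ref{L1}, this gives $V\le C/(1+t)$.

Next, $p_t-d_2\Delta p\le kw+\gamma u$, and the right-hand side is bounded in $L^1$. Variation of constants on $(\max\{t-1,0\},t)$ yields $p(t)\le C(1+t)+f$ for some $f$ with $\|f\|_2\le C$. Hence
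\[
\io vp\le C(1+t)V+\|v\|_2\|f\|_2\le C.
\]
All reaction terms in the equations for $p$ and $w$ are now bounded in $L^1$. The remaining estimates follow from \eqref{semi}, \eqref{res} and \eqref{masses}.
\end{proof}

We close this section with the two inequalities through which $m_c$ enters. In the radial case, they are asserted only for radial functions and radial sets.

\begin{lemma}\label{ineq}
For every $\varepsilon>0$ there are $C_\varepsilon,a_\varepsilon>0$ such that
\begin{equation}\label{TM}
\ln\io e^\varphi\le\Big(\frac1{2m_c}+\varepsilon\Big)\|\nabla\varphi\|_2^2+C_\varepsilon(1+\|\varphi\|_1),\qquad\varphi\in H^1(\Omega),
\end{equation}
and such that every set $E\subset\Omega$ with $|E|\le a_\varepsilon$ has relative perimeter satisfying
\begin{equation}\label{iso}
\operatorname{Per}(E;\Omega)^2\ge\Big(\frac{m_c}2-\varepsilon\Big)|E|.
\end{equation}
\end{lemma}

\begin{proof}
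Both versions of the Trudinger--Moser inequality \eqref{TM} are in \cite[Section 2]{NSY}. For $m_c=4\pi$, \eqref{iso} is the relative isoperimetric inequality for small sets in a smooth domain, see \cite{Ci}. Now let $E$ be a radial set of small measure in the disk $B_L$. Either its relative boundary contains a circle of radius at least $L/2$, or $E\subset B_{L/2}$ up to a null set. In the first case \eqref{iso} is trivial. In the second it follows from the isoperimetric inequality in $\mathbb R^2$.
\end{proof}

We combine \eqref{TM} with Jensen's inequality in the form
\begin{equation}\label{jensen}
\io f\varphi\le\io f\ln f+\|f\|_1\ln\io e^\varphi+\frac1e\qquad(f\ge0).
\end{equation}

\section{Global existence and boundedness in the absence of collapse}

\subsection{An energy inequality with a growing decay rate}
Define
\[
\beta(t)=1+\frac{k_1}{d_1}\bar p(t),\qquad h=v+\frac{k_{-1}}{d_1}w-\frac{k_1}{d_1}(p-\bar p)v,\qquad z=h-\frac{v_t}{d_1}.
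\]
The second equation of \eqref{KS} becomes
\begin{equation}\label{veq}
-\Delta v+\beta v=u+z,
\end{equation}
and Lemmas \ref{L1} and \ref{chem} give
\begin{equation}\label{beta}
c(1+t)\le\beta\le C(1+t),\qquad|\beta'|+\|h\|_2+\|v\|_2+\beta\io v\le C.
\end{equation}
The energy and its dissipation are
\begin{align}
\F&=\io u\ln u-\io uv+\frac12\io\big(|\nabla v|^2+\beta v^2\big),\label{F}\\
\D&=\io u|\nabla(\ln u-v)|^2+\io z^2.\label{D}
\end{align}

\begin{lemma}\label{energy}
With $c_0=\min\{1,d_1/2\}$, we have $\F'+c_0\D\le C$ on $(0,\Tm)$.
\end{lemma}

\begin{proof}
Testing the first equation of \eqref{KS} with $\ln u-v$ and \eqref{veq} with $v_t$, we obtain
\[
\F'=-\io u|\nabla(\ln u-v)|^2+\io zv_t+\frac{\beta'}2\io v^2.
\]
Since $zv_t=d_1z(h-z)\le\frac{d_1}2(h^2-z^2)$, the claim follows from \eqref{beta}.
\end{proof}

\subsection{The dissipation controls the entropy}
On its own, Lemma \ref{energy} allows $\F$ to grow linearly. The following time-independent estimate rules this out. Its constant does not depend on $\beta$, and it places no restriction on the total mass.

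\begin{lemma}\label{key}
Let $m>0$, $K\ge1$ and $\delta\in(0,1)$. There is $C=C(\Omega,m,K,\delta)$ with the following property. Let $\beta\ge1$, and let $u>0$ and $v\ge0$ be smooth on $\overline\Omega$ (and radial in the radial case), with $\io u=m$, $\partial_\nu v=0$ and
\begin{equation}\label{tail}
\int_{\{u>K\beta\}}u\le m_c-\delta.
\end{equation}
Define $z$ by \eqref{veq} and $\D$ by \eqref{D}. Then
\begin{equation}\label{logsob}
\io u\ln u\le m\ln(1+\D)+C.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: an inequality on most level sets.} For $s>0$ let
\[
A(s)=|\{u>s\}|,\qquad M(s)=\int_{\{u>s\}}u,\qquad N(s)=\io(u-s)_+=\int_s^\infty A,
\]
so that $M=N+sA$. By Sard's theorem, almost every $s$ is a regular value of both $u$ and $u|_{\partial\Omega}$. For such $s$, put $\Gamma_s=\{u=s\}\cap\Omega$, $g=\nabla(\ln u-v)$ and
\[
I(s)=\int_{\Gamma_s}\frac{|\nabla u|}s,\qquad J(s)=\int_{\Gamma_s}\frac s{|\nabla u|},\qquad G(s)=\int_{\Gamma_s}\frac{s|g|^2}{|\nabla u|}.
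\]
The coarea formula gives $J\le-M'$ almost everywhere and $\int_0^\infty G\le\D$. Since $\partial_\nu v=0$, the divergence theorem and the Cauchy--Schwarz inequality give
\[
\int_{\{u>s\}}(-\Delta v)=\int_{\Gamma_s}\nabla v\cdot\frac{\nabla u}{|\nabla u|}\ge I-\int_{\Gamma_s}|g|\ge I-\sqrt{IG}.
\]
As $\beta v\ge0$, we have $-\Delta v\le u+z$. Hence
\begin{equation}\label{Ibound}
I\le M+\sqrt{\D A}+\sqrt{IG}.
\end{equation}

Fix $\eta=\delta/21$, take $a_\eta$ from Lemma \ref{ineq}, and set
\[
s_0=K\beta+\frac{(m+1)\D}{\eta^2}+\frac m{a_\eta}\le C(\beta+\D).
\]
For $s\ge s_0$, the bound $A\le m/s$ and \eqref{tail} imply $A\le a_\eta$, $\D A\le\eta^2$ and $M\le m_c-\delta$. Call a regular value $s\ge s_0$ \emph{good} if $G(s)\le\eta^2$. The remaining values in $[s_0,\infty)$ form a set of measure at most $\D/\eta^2\le s_0$.

For good $s$, \eqref{Ibound} reads $I\le M+\eta+\eta\sqrt I$. Since $M\le8\pi$ and $\eta\le1$, this forces $\sqrt I\le8$, and so $I\le M+9\eta$. By \eqref{iso} and the Cauchy--Schwarz inequality,
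\begin{equation}\label{level}
\Big(\frac{m_c}2-\eta\Big)A\le|\Gamma_s|^2\le IJ\le-(M+9\eta)M'\qquad\text{for almost every good }s.
\end{equation}

\emph{Step 2: higher integrability.} Let $s\ge s_0$. We integrate \eqref{level} over the good values in $(s,\infty)$, using that $\frac12M^2+9\eta M$ is nonincreasing and nonnegative. On the other values we use that $A$ is nonincreasing. This gives
\[
N(s)\le\frac{M(s)+18\eta}{m_c-2\eta}M(s)+s_0A(s)\le\theta M(s)+sA(s),\qquad\theta:=\frac{m_c-3\eta}{m_c-2\eta}<1.
\]
Since $M=N+sA$ and $A=-N'$, we get $\omega N\le-sN'$ almost everywhere on $(s_0,\infty)$, where $\omega=\frac{1-\theta}2$. Thus $N(s)\le m\min\{1,(s_0/s)^\omega\}$ for all $s>0$. With $q=1+\frac\omega2$, we conclude that
\begin{equation}\label{Lq}
\io u^q=q(q-1)\int_0^\infty s^{q-2}N(s)\,ds\le Cs_0^{q-1}\le C(\beta+\D)^{q-1}.
\end{equation}

\emph{Step 3: removing $\beta$.} Jensen's inequality for the probability measure $\frac um\,dx$ gives
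\begin{equation}\label{jensen2}
\io u\ln u\le\frac m{r-1}\ln\Big(\frac1m\io u^r\Big)\qquad(r>1).
\end{equation}
If $\D\ge\beta$, then \eqref{logsob} follows from \eqref{Lq} and \eqref{jensen2} with $r=q$.

If $\D<\beta$, we write $v=\int_0^\infty e^{-\beta t}e^{t\Delta}(u+z)\,dt$. By \eqref{res} and \eqref{Lq},
\[
\|v\|_\infty\le C\beta^{\frac1q-1}\|u\|_q+C\beta^{-\frac12}\|z\|_2\le C.
\]
The function $f=\sqrt u\,e^{-v/2}$ satisfies $\nabla f=\frac12fg$, so $\|f\|_2^2\le m$ and $\|\nabla f\|_2^2\le\D/4$. By the Gagliardo--Nirenberg inequality,
\[
\io u^2\le C\io f^4\le C\|f\|_2^2\|f\|_{H^1}^2\le C(1+\D).
\]
Now \eqref{jensen2} with $r=2$ gives \eqref{logsob}.
\end{proof}

\subsection{Uniform boundedness}
In this subsection we assume that \eqref{collapse} fails. Since $\beta\ge c(1+t)$, there are then $K\ge1$, $\delta\in(0,1)$ and $t_0\in(0,\Tm)$ such that \eqref{tail} holds for all $t\in[t_0,\Tm)$. Constants may now depend on the solution, but not on time.

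\begin{lemma}\label{entropy}
If \eqref{collapse} fails, then
\begin{equation}\label{entb}
\io|u\ln u|\le C\quad\text{and}\quad\int_t^{\min\{t+1,\Tm\}}\D\le C\qquad\text{for all }t\in[t_0,\Tm).
\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{veq} with $v$, and using Lemma \ref{key} and \eqref{beta}, we find
\[
\F=\io u\ln u-\frac12\io uv+\frac12\io zv\le m\ln(1+\D)+C+C\sqrt\D\le c_0\D+C.
\]
So $\F'+\F\le C$ by Lemma \ref{energy}, and $\F$ is bounded above on $[t_0,\Tm)$.

For a lower bound, choose $a>1$ and $\varepsilon>0$ with $a(m_c-\delta)(\frac1{2m_c}+\varepsilon)\le\frac12$. Let $u_1=u\mathbf 1_{\{u>K\beta\}}$, so that $\|u_1\|_1\le m_c-\delta$. We apply \eqref{jensen} and \eqref{TM} with $f=u_1$ and $\varphi=av$, and recall that $\beta\io v\le C$. This gives
\[
\io uv\le K\beta\io v+\io u_1v\le\frac1a\io u_1\ln u_1+\frac12\|\nabla v\|_2^2+C.
\]
Since $s\ln s\ge-1/e$, it follows that $\F\ge(1-\frac1a)\io|u\ln u|-C$. This proves the first bound in \eqref{entb} and shows that $|\F|\le C$. The second bound follows by integrating the inequality of Lemma \ref{energy}.
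\end{proof}

\begin{lemma}\label{bounded}
If \eqref{collapse} fails, then $\Tm=\infty$ and
\begin{equation}\label{Linf}
\|u\|_\infty+(1+t)\|v\|_\infty+\|p-\bar p\|_\infty+\|w\|_\infty\le C\qquad\text{for all }t\ge0.
\end{equation}
Moreover, $u,v,p-\bar p,w$ are bounded in $C^\vartheta(\overline\Omega)$ for some $\vartheta\in(0,1)$, uniformly for $t\ge t_0+1$.
\end{lemma}

\begin{proof}
We work on $[t_0,\Tm)$. Let $y=\io u^2$, so that $y\ge m^2/|\Omega|$. By \eqref{veq},
\[
y'+2\io|\nabla u|^2=-\io u^2\Delta v\le\io u^3+\|z\|_2\|u\|_4^2.
\]
We use the inequality $\|u\|_3^3\le\varepsilon\|u\|_{H^1}^2\|u\ln u\|_1+C_\varepsilon(m)$ of \cite{BHN}, valid for every $\varepsilon>0$, together with \eqref{entb} and $\|u\|_4^2\le C\|u\|_2\|u\|_{H^1}$. Young's inequality then gives
\[
y'+\|u\|_{H^1}^2\le C(1+\D)y.
\]
By Nash's inequality, $y^2\le Cm^2\|u\|_{H^1}^2$. Hence
\[
(\ln y)'+c\ln y\le(\ln y)'+cy\le C(1+\D),
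\]
and \eqref{entb} shows that $y$ is bounded.

Now $v_t=d_1(\Delta v-\beta v+u+h)$, where $\beta\ge1$ does not depend on $x$ and $\|u+h\|_2\le C$. So \eqref{semi} and \eqref{res} give $\|v\|_\infty+\|\nabla v\|_4\le C$. Variation of constants for $u$ yields
\[
\|u(t)\|_\infty\le\|u(t_0)\|_\infty+C\sup_{(t_0,t)}\|u\nabla v\|_3\le C+C\sup_{(t_0,t)}\|u\|_\infty^{11/12},
\]
and therefore $\|u\|_\infty\le C$.

The right-hand side of
\begin{equation}\label{vdamp}
v_t-d_1\Delta v+k_1pv=\alpha u+k_{-1}w
\end{equation}
is now bounded in $L^4$. Using \eqref{pct}, and applying \eqref{res} on $(t-1,t)$ with $b=k_1c(t-1)$ for large $t$, we get $\|v\|_4\le C/(1+t)$. By \eqref{chemb}, $vp=\bar pv+(p-\bar p)v$ is then bounded in $L^2$. The last two equations of \eqref{KS} thus give $\|w\|_\infty+\|p-\bar p\|_\infty\le C$. Returning to \eqref{vdamp}, we obtain $\|v\|_\infty\le C/(1+t)$. Hence $\Tm=\infty$ by Lemma \ref{local}, and \eqref{Linf} holds.

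In particular, all reaction terms in \eqref{KS} are bounded. By \eqref{semi}, so are $\nabla v$, $\nabla p$ and $\nabla w$ for $t\ge t_0$. The H\"older bound for $u$ follows from the regularity theory for linear parabolic equations with bounded coefficients \cite[Chapter III]{LSU}.
\end{proof}

\section{Collapse for supercritical mass in a disk}

In this section $\Omega=B_L$, the solution is radial, and $m>8\pi$. Constants depend only on the quantities listed before \eqref{masses}.

\begin{lemma}\label{Flow}
For $0<t<\min\{1,\Tm\}$ we have $\F\ge-C\sqrt{1+\D}$.
\end{lemma}

\begin{proof}
Let $Z=\sqrt{1+\D}$ and $\mu(r)=\int_{B_r}u$. For $t<1$, \eqref{beta} gives $\|z-\beta v\|_2\le CZ$. Integrating \eqref{veq} over $B_r$, we obtain
\begin{equation}\label{vr}
|2\pi rv_r+\mu(r)|\le CrZ.
\end{equation}
Multiply the identity $u_r=uv_r+u(\ln u-v)_r$ by $r^2$ and integrate from $0$ to $r$. Since $\mu'=2\pi ru$ and $\io u|\nabla(\ln u-v)|\le\sqrt{m\D}$, \eqref{vr} gives
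\[
r^2u-\frac\mu\pi\le-\frac{\mu^2}{8\pi^2}+CrZ.
\]
As $u\ge0$, it follows that
\begin{equation}\label{excess}
(\mu(r)-8\pi)_+\le CrZ.
\end{equation}
Also, \eqref{vr} on $(L/2,L)$ and the bound for $\io v$ give $v(L)\le CZ$. Hence
\[
\io uv=mv(L)-\int_0^L\mu v_r\,dr\le CZ+\frac12\|\nabla v\|_2^2+\frac1{4\pi}\int_0^L\frac{\mu^2}r\,dr.
\]

Choose $\rho$ with $\mu(\rho)=8\pi$, and put $u_1=u\mathbf 1_{B_\rho}$ and $\mu_1=\min\{\mu,8\pi\}$. By \eqref{excess}, $\mu^2-\mu_1^2\le CrZ$. Therefore
\begin{equation}\label{F1}
\F\ge\io u_1\ln u_1-\frac1{4\pi}\int_0^L\frac{\mu_1^2}r\,dr-CZ.
\end{equation}
The function $\varphi(r)=\int_r^L\frac{\mu_1(s)}{2\pi s}\,ds$ belongs to $H_0^1(\Omega)$ and satisfies
\[
\io u_1\varphi=\|\nabla\varphi\|_2^2=\frac1{2\pi}\int_0^L\frac{\mu_1^2}r\,dr.
\]
Moser's inequality \cite{Mo} gives $\ln\io e^\varphi\le\frac1{16\pi}\|\nabla\varphi\|_2^2+C$. Since $\|u_1\|_1=8\pi$, \eqref{jensen} yields $\io u_1\ln u_1\ge\frac12\|\nabla\varphi\|_2^2-C$. Inserting this into \eqref{F1} proves the lemma.
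\end{proof}

\begin{lemma}\label{blow}
For any $m>8\pi$ and any radial $p_0,w_0$ as in \eqref{data}, there are radial $u_0,v_0$ satisfying \eqref{data} for which $\Tm\le1$.
\end{lemma}

\begin{proof}
For $\varepsilon\in(0,1)$ take
\[
v_0=2\ln\frac{L^2+\varepsilon^2}{|x|^2+\varepsilon^2},\qquad u_0=\frac{me^{v_0}}{\io e^{v_0}}.
\]
Then $\|v_0\|_4$ is bounded uniformly in $\varepsilon$, so the constants in Lemmas \ref{energy} and \ref{Flow} do not depend on $\varepsilon$. Direct computation gives $\io e^{v_0}=\pi L^2(L^2+\varepsilon^2)\varepsilon^{-2}$ and $\frac12\|\nabla v_0\|_2^2=16\pi\ln\frac1\varepsilon+O(1)$. Thus
\[
\F(0)=-2(m-8\pi)\ln\frac1\varepsilon+O(1)\to-\infty\qquad\text{as }\varepsilon\to0.
\]
Suppose that $\Tm>1$. Then $y=-\F$ is continuous on $[0,1]$, and the two lemmas give $y'\ge cy_+^2-C$ on $(0,1)$. This is impossible when $y(0)$ is large enough.
\end{proof}

\section{Homogenization and long time behavior}

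For $f\in L^1(\Omega)$ we write $\tilde f=f-\bar f$.

\begin{lemma}\label{expo}
If \eqref{collapse} fails, then \eqref{homog} holds.
\end{lemma}

\begin{proof}
By Lemma \ref{bounded}, the solution is global. The quadratic reaction cancels in the equations for $\phi=v+w$ and $\psi=p+w$:
\begin{equation}\label{phipsi}
\begin{split}
\phi_t&=d_3\Delta\phi+(d_1-d_3)\Delta v-k_2\phi+k_2v+\alpha u,\\
\psi_t&=d_2\Delta\psi+(d_3-d_2)\Delta(\phi-v)+\gamma u.
\end{split}
\end{equation}
Test the equations for $u,\phi,\psi$ with $\tilde u,\tilde\phi,\tilde\psi$. Using the boundedness of $u$ and the inequalities of Poincar\'e and Young, we get
\begin{align*}
\frac d{dt}\|\tilde u\|_2^2+\|\nabla u\|_2^2&\le C\|\nabla v\|_2^2,\\
\frac d{dt}\|\tilde\phi\|_2^2+d_3\|\nabla\phi\|_2^2&\le C\big(\|\nabla v\|_2^2+\|\nabla u\|_2^2\big),\\
\frac d{dt}\|\tilde\psi\|_2^2+d_2\|\nabla\psi\|_2^2&\le C\big(\|\nabla v\|_2^2+\|\nabla u\|_2^2+\|\nabla\phi\|_2^2\big).
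\end{align*}

Let $X=\|\nabla v\|_2^2+\|\nabla u\|_2^2+\|\nabla\phi\|_2^2+\|\nabla\psi\|_2^2$. We test the equation for $v$ with $\tilde v$, and use $vp=\bar v\bar p+p\tilde v+\bar v\tilde p$. Since $\tilde w=\tilde\phi-\tilde v$ and $\tilde p=\tilde\psi-\tilde w$, this gives
\[
\frac12\frac d{dt}\|\tilde v\|_2^2+d_1\|\nabla v\|_2^2+k_1\io p\tilde v^2=\io\tilde v\big(\alpha\tilde u+k_{-1}\tilde w-k_1\bar v\tilde p\big)\le C\|\tilde v\|_2\sqrt X.
\]
By the lower bound \eqref{pct} and Young's inequality,
\[
\frac d{dt}\|\tilde v\|_2^2+2d_1\|\nabla v\|_2^2\le\frac CtX\qquad\text{for }t\ge t_*.
\]

Set $Y=\|\tilde v\|_2^2+\varepsilon\|\tilde u\|_2^2+\varepsilon^2\|\tilde\phi\|_2^2+\varepsilon^3\|\tilde\psi\|_2^2$. For a fixed small $\varepsilon>0$, the four differential inequalities add up to
\[
Y'\le-\Big(c-\frac Ct\Big)X\qquad\text{for }t\ge t_*.
\]
Since $Y\le CX$, the function $Y$ decays exponentially. So do the $L^2$ norms of $\tilde u,\tilde v,\tilde p,\tilde w$. Now \eqref{homog} follows from the H\"older bounds of Lemma \ref{bounded} and the interpolation inequality $\|f\|_\infty\le C\|f\|_{C^\vartheta}^{1/(1+\vartheta)}\|f\|_2^{\vartheta/(1+\vartheta)}$.
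\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (C) fails, then (H) holds by Lemmas \ref{bounded} and \ref{expo}. If (H) holds, then $u$ is global and bounded, so (C) fails. This proves (A1). Each hypothesis in (A2) excludes \eqref{collapse}, so (A2) follows. Assertion (A3) follows from Lemma \ref{blow} and (A1).

By \eqref{homog}, it is enough to prove \eqref{profile} for the spatial means. We know from \eqref{chemb} that $\bar v=O(t^{-1})$. Averaging \eqref{phipsi} gives
\[
\bar\phi'+k_2\bar\phi=\alpha\bar u_0+O(t^{-1}),\qquad\bar\psi=\bar p_0+\bar w_0+\gamma\bar u_0t.
\]
These yield the expansions of $\bar w=\bar\phi-\bar v$ and $\bar p=\bar\psi-\bar w$.

Finally, $\overline{vp}=\bar v\bar p+O(e^{-2\lambda t})$ by \eqref{homog}. Averaging \eqref{vdamp} and inserting the expansions just found, we get
\[
\bar v'+k_1\gamma\bar u_0t\,\bar v=\frac{\alpha k}{k_2}\bar u_0+O(t^{-1}).
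\]
Thus $y=\bar v-\frac{\alpha k}{\gamma k_1k_2t}$ satisfies $y'+k_1\gamma\bar u_0t\,y=O(t^{-1})$, and so $y=O(t^{-2})$. This proves (A4).
\end{proof}

\end{document}
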